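# Non-integrability of the non-local Ising model at every nonzero coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mixed-field Ising chain of $L$ spins with an additional all-to-all coupling $g/\sqrt L$. Level statistics at $L=13$ have indicated that this model is chaotic for $|g|>0.25$. We prove that it is non-integrable for every $g\neq0$. Any conserved operator built from products of at most $k$ spins, at arbitrary positions, is a polynomial in the Hamiltonian once $L\ge 28k^2$. Outside a finite set of couplings, $L\ge 11k+4$ suffices. The longitudinal field may vanish, and both fields may be disordered. We also exclude approximate conservation laws: the norm of the commutator of a $k$-body operator with the Hamiltonian is at least its distance from those polynomials, times a constant independent of $L$. This bound fails for the local chain, even in its chaotic regime. It yields size-independent lower bounds on Lanczos coefficients and on time-averaged Krylov complexity.

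## 1 Introduction

An isolated many-body system is expected to thermalize unless conservation laws prevent it [1]. Whether a given Hamiltonian has such laws is usually judged indirectly, from level statistics [2] or from the growth of Krylov complexity [3].

A natural test case is the Ising chain with a global interaction, introduced as a minimal fast scrambler in [4]; see also [5]. Its Krylov complexity was computed numerically in [6]. Pirmoradian et al. [7] compared Krylov complexity with level spacings and concluded, from chains of 13 spins, that the non-local term produces chaos when $|g|>0.25$. Such data cannot decide whether the threshold persists in long chains. A peak in the complexity is not conclusive either, since it also occurs in some integrable models [8].

A rigorous approach was initiated by Shiraishi [9]. The closest result to ours is due to Chiba [10]. He proved that the local mixed-field Ising chain with all couplings nonzero conserves no sum of operators supported on intervals of length at most $L/2$, apart from combinations of $H$ and the identity. Later work treats higher dimensions [11], whole classes of chains [12,13] and generic finite-range Hamiltonians [14]. These results concern finite-range interactions and spatially local charges. In the non-local model even $H$ is not spatially local. The appropriate candidates are few-body operators of unrestricted range, a class that includes the low powers of $H$.

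One can also ask how small $[H,Q]$ can be when it is not zero. This was studied numerically for local operators in [15]. The need to project out powers of $H$ in such problems is discussed in [16].

Here we settle both questions for few-body operators in the non-local model. We know of no earlier proof of non-integrability for this model at any coupling.

Section 2 defines the Krylov quantities and the class of operators. Section 3 introduces the model, states the two theorems and isolates the leading part of the Liouvillian. Section 4 contains the proofs and their consequences for Krylov complexity. Section 5 concludes.

## 2 Krylov space and few-body operators

We use the inner product $(A|B)=2^{-L}\mathrm{Tr}\,A^\dagger B$ and its norm. The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint for it.

Let $\|O\|=1$. Orthonormalizing $O,\mathcal LO,\mathcal L^2O,\dots$ gives the Krylov basis $O_0,O_1,\dots$ and the Lanczos coefficients $b_n=(O_n|\mathcal LO_{n-1})$, which are set to zero once the sequence terminates. They satisfy

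$$b_1b_2\cdots b_n=\min\{\|p(\mathcal L)O\|:\ p\text{ monic of degree }n\}.\tag{1}$$

The Krylov complexity is

$$C(t)=\sum_n n\,|\varphi_n(t)|^2,\qquad \varphi_n(t)=(O_n|e^{i\mathcal Lt}O).\tag{2}$$

An operator is **$k$-body** if it is a linear combination of Pauli strings with at most $k$ non-identity factors. The positions of the factors and the coefficients are arbitrary. A two-body Hamiltonian always conserves the $k$-body operators in

$$\mathcal P_k=\mathrm{span}\{H^n:\ 0\le 2n\le k\}.$$

We measure how nearly any other $k$-body operator can be conserved by the **commutator gap**

$$\Delta_k=\inf_{Q\ k\text{-body},\ Q\notin\mathcal P_k}\ \frac{\|[H,Q]\|}{\mathrm{dist}(Q,\mathcal P_k)}.\tag{3}$$

## 3 The non-local mixed-field Ising model

On an open chain or a ring, consider

$$H=-J\sum_{\langle ij\rangle}Z_iZ_j-\sum_i\left(h^x_iX_i+h^z_iZ_i\right)-\frac{g}{\sqrt L}\sum_{i<j}Z_iZ_j .\tag{4}$$

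All parameters are real, $J\ne0$, and every $h^x_i\neq0$. Uniform fields give the model of [4,7].

**Theorem 1.** *Let $g\ne0$ and $k\ge1$. Assume one of the following:*

*(a) $L\ge28k^2$;*

*(b) $L\ge 11k+4$, and $g/J$ avoids a certain finite set of algebraic numbers that depends only on $L$ and the boundary condition.*

*If $Q$ is $k$-body and $[H,Q]=\lambda Q$ for some $\lambda\in\mathbb C$, then $Q\in\mathcal P_k$.*

Taking $\lambda=0$ classifies the conserved quantities. Taking $\lambda\ne0$ shows that there are no few-body dynamical symmetries.

**Theorem 2.** *Fix $k$, $J$ and $K\ge1$. There are $c>0$ and $L_0$, depending only on these numbers, with the following property. Suppose $L\ge L_0$, $0<|g|\le K$, $K^{-1}\le|h_i^x|\le K$ and $|h_i^z|\le K$. Then every $k$-body $Q$ and every $\lambda\in\mathbb C$ satisfy*

$$\|[H,Q]-\lambda Q\|\ \ge\ c\,|g|^{k(2k+3)}\,\mathrm{dist}(Q,\mathcal P_k).\tag{5}$$

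The hypotheses cannot simply be dropped. If $h_i^x=0$, then $Z_i$ is conserved. If $J=0$ and the fields are uniform, the total spin squared is conserved. If $g=h^z_i=0$, the chain has free-fermion charges.

The direction of the global coupling also matters. Reference [7] mentions an all-to-all $X_iX_j$ term as well. On a ring with uniform $h^x$ and $h^z=0$, that variant conserves $\sum_j(Y_jZ_{j+1}-Z_jY_{j+1})$, because this operator commutes with both $\sum X_j$ and $\sum Z_jZ_{j+1}$.

### 3.1 The leading part of the Liouvillian

At each site we use the basis consisting of $1$ and

$$z_i=Z_i,\qquad u_i=-\tfrac12h_i^x(X_i+iY_i),\qquad v_i=\tfrac12h_i^x(X_i-iY_i).$$

A **word** is a product of these letters on distinct sites, and the remaining sites are *empty*. A site has charge $q_i=+1$ if it carries $u$, charge $-1$ if it carries $v$, and charge $0$ otherwise. Let $R$ multiply a word by its total charge. We assign degrees

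$$\deg z=1,\qquad \deg u=\deg v=2.$$

A $k$-body operator then has degree at most $2k$. Passing to a weighted-homogeneous leading part is a standard device for first integrals of classical systems [17].

Put $J_{ij}=g/\sqrt L+J\,\mathbf 1[i,j\text{ adjacent}]$. The Pauli commutation relations show that $\delta=-\frac12\mathcal L$ acts on a word as the sum of the following moves:

1. Replace a letter $z_i$ by $u_i+v_i$.
2. Put $z$ on an empty site $j$, with coefficient $\sum_iJ_{ij}q_i$.
3. Multiply the word by $\sum_ih_i^zq_i$.
4. Erase a letter $z_j$, with coefficient $\sum_iJ_{ij}q_i$, or replace $u_i$ or $v_i$ by $\frac12(h_i^x)^2z_i$.

Moves 1 and 2 raise the degree by one, and we call their sum $D$. Move 3 preserves the degree and move 4 lowers it by one. Every word produced by moves 1–3 contains a charged letter.

Let $\mathcal A$ be the commutative algebra spanned by the words, in which two letters on the same site multiply to zero. The operator product of two letters on one site has degree smaller than the sum of their degrees. Hence the leading part of an operator product is computed in $\mathcal A$. From now on, products of letters are taken in $\mathcal A$.

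Split

$$D=T+\sum_iv_i\,\partial_{z_i}.$$

The second term adds one $v$, while $T$ preserves the set of sites carrying $v$. The map $T$ is a derivation of $\mathcal A$, and

$$T=T_0+g\mu R,\qquad \mu=\frac{M}{\sqrt L},\qquad M=\sum_iz_i,\tag{6}$$

where $T_0$ is its value at $g=0$. Neither $D$ nor $T$ depends on the fields.

Write $U=\sum_iu_i$ and $B=\sum_{\langle ij\rangle}z_iz_j$. Since $h_i^xX_i=v_i-u_i$, the degree-two part of $-H/\sqrt L$ is

$$\hat\varepsilon=\varepsilon+\frac1{\sqrt L}\sum_iv_i,\qquad \varepsilon=\frac g2\mu^2+\frac{JB-U}{\sqrt L}.\tag{7}$$

The leading part of $(-H/\sqrt L)^n$ is $\hat\varepsilon^{\,n}$. From $\delta H=0$ we get $D\hat\varepsilon=0$, and therefore $T\varepsilon=0$.

For a set of sites $\Lambda$, let $\mathcal A_\Lambda$ be the span of the words supported in $\Lambda$. The **restriction** $\pi_\Lambda$ deletes all other words. No move of $T$ empties a site. Therefore $\pi_\Lambda$ intertwines $T$ with the corresponding operator of the subsystem $\Lambda$, with the same couplings $J_{ij}$. We use the same symbols for restricted objects.

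We will also average over identical subsystems, using a classical fact about power sums.

**Lemma 1.** *Take $N$ disjoint copies of a set of sites. For each nonempty word $e$ on one copy, let $p(e)$ be the sum of its $N$ copies. In degrees at most $N$, the monomials in the $p(e)$ form a basis of the elements invariant under permutations of the copies. The same holds within the words that contain no $v$.*

*Proof.* The invariants have a basis of orbit sums, indexed by multisets $\{e_1,\dots,e_s\}$ with $s\le N$. This restriction on $s$ is automatic in degrees at most $N$. The product $p(e_1)\cdots p(e_s)$ is a positive multiple of the corresponding orbit sum, plus orbit sums that occupy fewer copies. The change of basis is thus triangular. ∎

## 4 Conserved quantities and operator spreading

We first find the kernel of $T$, treating words without and with $v$ separately.

### 4.1 Words without $v$

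**Proposition 1.** *Let $g\neq0$, $w\ge1$ and $L\ge\frac{11}2w+4$. Suppose $F$ is homogeneous of degree $w$, contains no $v$, and satisfies $TF=0$. Then $F$ is a multiple of $\varepsilon^{w/2}$ if $w$ is even, and $F=0$ if $w$ is odd.*

*Proof.* Let $\Lambda$ be a set of sites. Let $\Gamma$ consist of at least $w+1$ pairwise non-adjacent sites, none of them in or adjacent to $\Lambda$. Restrict $F$ to $\Lambda\cup\Gamma$ and average over permutations of $\Gamma$. The result $G$ satisfies $TG=0$ and $\pi_\Lambda G=\pi_\Lambda F$.

By Lemma 1, up to degree $w+1$ we may treat $M_\Gamma$ and $U_\Gamma$ as free variables over $\mathcal A_\Lambda$. Equations (6) and (7) give an invertible, degree-preserving change of variables from $(M_\Gamma,U_\Gamma)$ to the totals $(\mu,\varepsilon)$ on $\Lambda\cup\Gamma$. So we can write uniquely

$$G=\sum_{p=0}^w\mu^pG_p,\qquad G_p\in\mathcal A_\Lambda[\varepsilon].$$

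The new variables obey

$$T\varepsilon=0,\qquad T\mu=\frac U{\sqrt L}=\frac g2\mu^2+\frac{JB_\Lambda}{\sqrt L}-\varepsilon .$$

The coefficient of $\mu^{p+1}$ in $TG$ is therefore

$$(TG)_{p+1}=g\Big(R+\frac p2\Big)G_p+T_0G_{p+1}+(p+2)\Big(\frac{JB_\Lambda}{\sqrt L}-\varepsilon\Big)G_{p+2}.\tag{8}$$

Here $p\ge-1$, $G_{-1}=0$, and $R$ and $T_0$ act only on the coefficients in $\mathcal A_\Lambda$.

Since no $v$ occurs, $R\ge0$, so $R+p/2$ is invertible for $p\ge1$. Descending from $p=w$ gives $G_p=0$ for all $p\ge1$. The equation with $p=0$ gives $RG_0=0$, so the coefficients of $G_0$ contain only the letter $z$. The equation with $p=-1$ becomes $\sum_{i\in\Lambda}u_i\partial_{z_i}G_0=0$. Distinct pairs of a word and one of its sites give distinct words in this sum, so the coefficients of $G_0$ are scalars. Hence

$$\pi_\Lambda F=\alpha\,\pi_\Lambda\varepsilon^{w/2}\tag{9}$$

for some number $\alpha$, with the right side read as zero for odd $w$.

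If $w=2n$, subtract a multiple of $\varepsilon^n$ from $F$ so that the coefficient of $u_1\cdots u_n$ vanishes. Take any word of degree $w$, with support $W$. Put $\Lambda=W\cup\{1,\dots,n\}$ for even $w$ and $\Lambda=W$ for odd $w$.

At most $\frac72w+2$ sites lie in or next to $\Lambda$. At least $2(w+1)$ sites remain, so a suitable $\Gamma$ exists. For even $w$, the coefficient of $u_1\cdots u_n$ in (9) forces $\alpha=0$. In both cases the chosen word is absent from $F$. ∎

### 4.2 Words containing $v$

Under $T$ a letter $v$ is a fixed defect, from which a string of other letters grows. We first show, at $g=0$, that this growth cannot cancel.

**Lemma 2.** *On the open chain $\{0,1,\dots,r\}$ with $r\ge2w$, the map $T_0$ is injective on the span of the words of degree at most $w$ that carry $v$ at site $0$.*

*Proof.* A *cluster* is a maximal run of occupied sites. Let $\kappa$ be the number of clusters of a word. If a cluster ends at site $x$, its *front* is $2x$ when its last letter is $z$, and $2x+1$ otherwise. Let $\phi$ be the sum of the fronts.

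Each move of $T_0$ is of one of three kinds:

- It merges two clusters, which lowers $\kappa$.
- It is an *advance*. This either turns the final $z$ of a cluster into $u$, or appends $z$ to a final charged letter without reaching the next cluster. An advance preserves $\kappa$, raises $\phi$ by one, and has coefficient $1$ or $\pm J$.
- It changes neither $\kappa$ nor $\phi$.

Suppose $T_0F=0$ with $F\ne0$. The part of $F$ with lexicographically largest $(\kappa,\phi)$ is then annihilated by the sum $S$ of all advances. It suffices to show that $S$ is injective.

The last advance of a cluster can be undone in only one way. Undoing advances as long as possible therefore assigns a unique *root* to each word. The words with a given root are labelled by the numbers $e_1,\dots,e_\kappa$ of advances of the clusters, with $0\le e_j\le E_j$. The limit $E_j$ is set by the left end of the next cluster, or by the end of the chain. Advances do not move left ends, so $E_j$ depends only on the root.

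The coefficient for advancing cluster $j$ is nonzero and depends only on $j$ and $e_j$. After rescaling the basis, $S$ is therefore the total raising operator of $\kappa$ spins of sizes $E_j/2$. The magnetic quantum number is $e-E/2$, where $e=\sum e_j$ and $E=\sum E_j$. A raising operator is injective at negative magnetic quantum number. (This is the $\mathfrak{sl}_2$ form of the Lefschetz property for products of chains [18].) It remains to check that $E-e>e$.

Let $s$ be the number of occupied sites. Since site $0$ is occupied, every empty site lies to the right of a cluster. Apart from the $\kappa-1$ sites immediately preceding a cluster, each empty site allows two further advances. Thus

$$E-e\ge2(r+2-s-\kappa).$$

Each advance raises the degree by one and the root has degree at least $\kappa$, so $e\le w-\kappa$. Using $s,\kappa\le w$ and $r\ge2w$, we find $E-2e\ge3w+4-2s-\kappa>0$. ∎

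**Proposition 2.** *The map $T$ is injective on the span of the words of degree $w$ that contain a $v$ in each of the following cases:*

*(a) $L\ge2w(3w+1)$, for every $g$;*

*(b) $L\ge4w+2$, for $g/J$ outside a finite set of algebraic numbers.*

*Proof.* Suppose $TF=0$ with $F\ne0$. We may assume that all words of $F$ have the same set of $v$-sites. Label one of these sites $0$ and write $F=v_0F'$. On the system without site $0$, the equation becomes

$$T'F'=0,\qquad T'=T-g\mu-Jz_{-1}-Jz_1,$$

where letters on absent sites are omitted.

Suppose that, after a restriction, this system consists of $I=\{1,\dots,r\}$ and a set $\Lambda$ with no site adjacent to $I$. Then

$$T'=T_I\otimes1+g\mu(R-1)+1\otimes(T_0-Jz_{-1}),\qquad T_I=T_0|_I-Jz_1.\tag{10}$$

By Lemma 2, $T_I$ is injective in degrees at most $w-2$ whenever $r\ge2w$.

*(b)* First take $g=0$. On a ring, delete a site that is empty in some word of $F$. We then have an open chain with at least $4w+1$ sites. After a reflection, at least $2w$ of them lie to the right of $0$. Let $I$ be all sites to the right of $0$.

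In (10), the first term raises the degree on $I$ and the last term preserves it. So $T_I\otimes1$ annihilates the part of $F'$ of highest degree on $I$, a contradiction. Thus $T$ is injective at $g=0$.

Rescale each word by $J$ to the power of its number of occupied sites. The matrix entries of $T$ become integer polynomials in $g/(J\sqrt L)$. Some maximal minor is nonzero at $g=0$, so it has finitely many roots, all algebraic. (A similar determinant argument is used in [14].)

*(a)* Now the term $g\mu(R-1)$ also creates letters in $I$. We remove this effect by a change of variables.

Choose a word of $F$, with support $W$, so that $|W|\le w-1$. After a reflection, there are at least $3w$ sites to the right of $0$. Choose $r\in[2w,3w-1]$ with $r+1\notin W$. Set $I=\{1,\dots,r\}$ and $\Lambda=W\setminus(I\cup\{0\})$.

The chain contains at least $2w$ disjoint blocks of length $r+2$, and at most $w+1$ of them meet $W\cup I$. Keep the middle $r$ sites of $w-1$ of the other blocks. These intervals are copies of $I$. They are not adjacent to each other or to $W\cup I$.

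Restrict $F'$ to the union of $I$, $\Lambda$ and the copies, and average over permutations of the copies. The result $G$ satisfies $T'G=0$. It is nonzero, because the coefficient of the chosen word is unchanged.

By Lemma 1, up to degree $w-1$ the power sums $p(e)$ over the copies are free variables over $\mathcal A_I\otimes\mathcal A_\Lambda$. The same is then true of

$$P(e)=p(e)+e^{(I)},$$

where $e^{(I)}$ is the word $e$ placed on $I$. Extend $P$ linearly, and let $\mathcal C$ be the polynomial ring over $\mathcal A_\Lambda$ in the variables $P(e)$. We have

$$\mu=\frac{M_\Lambda+P(M_I)}{\sqrt L}\in\mathcal C,\qquad TP(e)=P(T_0e)+g\mu P(Re).$$

So $T$ preserves $\mathcal C$. In the new factorization $\mathcal A_I\otimes\mathcal C$,

$$T'=T_I\otimes1+gR\otimes\mu+1\otimes(T-g\mu-Jz_{-1}).$$

Only the first term changes the degree in the first factor, and it raises that degree by one. The part of $G$ of highest degree in that factor is therefore annihilated by $T_I\otimes1$. This contradicts Lemma 2. ∎

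### 4.3 Proof of Theorem 1

Under either hypothesis, both propositions apply for all $1\le w\le2k$. In case (b), the exceptional set is the union of the finitely many sets from Proposition 2(b).

Let $F$ have degree $w$ and satisfy $DF=0$. Write $F=\sum_aF_a$, where $F_a$ has exactly $a$ letters $v$. Then

$$(DF)_a=TF_a+\sum_iv_i\partial_{z_i}F_{a-1}.\tag{11}$$

Proposition 1 gives $F_0=\alpha\varepsilon^{w/2}$. After subtracting $\alpha\hat\varepsilon^{\,w/2}$ we may assume $F_0=0$. Equation (11) and Proposition 2 then give $F_1=F_2=\dots=0$. So the kernel of $D$ in degree $w$ is spanned by $\hat\varepsilon^{\,w/2}$ for even $w$, and is zero for odd $w$.

Now let $Q$ be as in the theorem, with top component $Q_d\neq0$ of degree $d\ge1$. The degree-$(d+1)$ part of the eigenvalue equation is $DQ_d=0$. Hence $d=2n$ and $Q_d=\alpha\hat\varepsilon^{\,n}$ with $\alpha\ne0$.

In $\hat\varepsilon^{\,n}$, a word of $2n$ pairwise non-adjacent letters $z$ has coefficient $(2n)!\,(g/2L)^n\ne0$. This has two consequences. First, $2n\le k$, because $Q$ is $k$-body. Second, $\lambda=0$, because the degree-$d$ part of $\delta Q$ arises from moves 1–3 and so contains no word made only of $z$'s.

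Thus $Q-\alpha(-H/\sqrt L)^n$ is a conserved $k$-body operator of smaller degree. Induction on $d$ finishes the proof. ∎

### 4.4 Proof of Theorem 2

In this subsection, $\lesssim$ hides constants that depend only on $k,J,K$, and $L$ is sufficiently large in terms of the same numbers. Distinct words are orthogonal, and words of bounded degree have norms bounded above and below. We may therefore use the $\ell^2$ norm of the coefficients of the words. In this norm, restrictions and permutation averages are orthogonal projections.

**Step 0: elementary bounds.** In bounded degree, the maps $\delta$, $D$, $T$ and $T_0$ have norm $\lesssim1$. So does multiplication by $M/\sqrt L$, $U/\sqrt L$, $B/\sqrt L$ or $\sum v_i/\sqrt L$, also on subsystems. Indeed, each is a bounded sum of matrices of two types:

- matrices with $O(1)$ entries of size $O(1)$ in each row and column;
- matrices with entries of size $O(L^{-1/2})$, having $O(L)$ entries per column and $O(1)$ per row, or the reverse.

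The Schur test bounds both types.

Next, $\|(H/\sqrt L)^n\|\lesssim1$ for $n\le k$. The all-to-all term equals $\frac{g}{2\sqrt L}\big(L-(\sum Z_i)^2\big)$. The rest of $H$ is a sum of boundedly many linear combinations of commuting independent signs. The bound follows from Khintchine's inequality and the triangle inequality for Schatten norms.

Finally, let $(\cdot)_z$ denote the part made only of $z$'s. For any interval $\Omega$ of length $\gtrsim L$,

$$\|\pi_\Omega(\varepsilon^n)_z\|\gtrsim1.\tag{12}$$

To see this, note that a word made of $n$ mutually non-adjacent pairs $z_iz_{i+1}$ has coefficient $n!\,(J^n+O(L^{-1/2}))L^{-n/2}$. There are $\gtrsim L^n$ such words in $\Omega$.

**Step 1: words without $v$.** Let $F$ have degree $w\le2k$ and contain no $v$. We claim that, for some $\alpha$,

$$\|F-\alpha\varepsilon^{w/2}\|\lesssim\rho,\qquad \rho=|g|^{-w-1}\|TF\|.\tag{13}$$

For odd $w$ the subtracted term is absent.

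Divide the chain into $w+2$ nearly equal intervals $\Omega_0,\dots,\Omega_{w+1}$. For $b\ge1$, let $\Lambda_b$ be the complement of $\Omega_b$, and let $\Gamma_b$ consist of every second interior site of $\Omega_b$. Form $G$ from $\Lambda=\Lambda_b$ and $\Gamma=\Gamma_b$ as in Proposition 1. Then $\|TG\|\le\|TF\|$.

Since $|\Gamma|\gtrsim L$, the monomials in $M_\Gamma/\sqrt L$ and $U_\Gamma/\sqrt L$ have norms bounded above and below. They are also mutually orthogonal. By Step 0, the change of variables to $(\mu,\varepsilon)$ and its inverse are bounded. So the norms of $G$ and $TG$ are comparable to the norms of their lists of coefficients in these variables.

Apply (8) successively for $p=w,\dots,0$, dividing by $g$ once at each step. This shows that each $G_p$ with $p\ge1$ has norm $\lesssim\rho$. It shows the same for the part of $G_0$ whose coefficients contain a $u$.

On non-constant words made only of $z$'s, the map $\sum u_i\partial_{z_i}$ does not decrease the norm. Equation (8) with $p=-1$ therefore gives $\|G-\alpha_b\varepsilon^{w/2}\|\lesssim\rho$ for some $\alpha_b$. Consequently

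$$\|\pi_{\Lambda_b}(F-\alpha_b\varepsilon^{w/2})\|\lesssim\rho .$$

Every $\Lambda_b$ contains $\Omega_0$, so (12) gives $|\alpha_b-\alpha_1|\lesssim\rho$. Every word of degree $w$ is supported in some $\Lambda_b$. Summing over $b$ proves (13).

**Step 2: words containing $v$.** If $F$ has degree $w\le 2k$ and each of its words contains a $v$, we claim that

$$\|F\|\lesssim\|TF\|.\tag{14}$$

Different sets of $v$-sites give orthogonal invariant subspaces. So we may fix that set and write $F=v_0F'$, with at least $3w$ sites to the right of $0$.

For $r\in[2w,3w-1]$, delete the site $r+1$. Every word survives at least one of these $w$ restrictions. It is therefore enough to bound (10) from below, with $I=\{1,\dots,r\}$ and $\Lambda$ the remaining sites.

Split $\mu=(M_I+M_\Lambda)/\sqrt L$. Since $r<3w$, the term containing $M_I$ has norm $\lesssim L^{-1/2}$. What remains is $T_I\otimes1+N$, where $N$ is bounded and preserves the degree on $I$.

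The matrix $T_I$ is injective and independent of $L$, so $T_I\otimes1$ is bounded below uniformly. For the components $F'^{(j)}$ of degree $j$ on $I$, this gives

$$\|F'^{(j)}\|\lesssim\|(T_I\otimes1+N)F'\|+\|F'^{(j+1)}\|.$$

Descending in $j$, and absorbing the $O(L^{-1/2})$ term for large $L$, proves (14).

**Step 3: the map $D$.** For a general $F$ of degree $w$, apply (13) to $F_0$ and subtract $\alpha\hat\varepsilon^{\,w/2}$ from $F$. Then use (11) and (14) for $a=1,2,\dots$ in turn. We obtain

$$\|F-\alpha\hat\varepsilon^{\,w/2}\|\lesssim|g|^{-w-1}\|DF\|.\tag{15}$$

**Step 4: the full Liouvillian.** After rescaling $\lambda$, we must bound $\delta-\lambda$ from below. For $|\lambda|$ above a sufficiently large constant this follows from Step 0. So assume $|\lambda|\lesssim1$.

Let $Q$ be $k$-body and of degree at most $d$, where $1\le d\le2k$. Put $\rho=|g|^{-d-1}\|(\delta-\lambda)Q\|$. The degree-$(d+1)$ part of $(\delta-\lambda)Q$ is $DQ_d$. By (15),

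$$\|Q_d-\alpha\hat\varepsilon^{\,d/2}\|\lesssim\rho,$$

with $\alpha=0$ for odd $d$. If $d>k$, then $(Q_d)_z=0$. In that case (12) gives $|\alpha|\lesssim\rho$, and we may again take $\alpha=0$.

The degree-$d$ part of $(\delta-\lambda)Q$ made only of $z$'s equals $-\lambda(Q_d)_z$. By (12), $|\lambda\alpha|\lesssim\rho$.

Subtract $\alpha(-H/\sqrt L)^{d/2}\in\mathcal P_k$ from $Q$, and delete the remaining part of degree $d$, which has norm $\lesssim\rho$. The resulting operator $Q'$ is $k$-body and has degree at most $d-1$. It satisfies

$$\|(\delta-\lambda)Q'\|\lesssim\rho,\qquad \mathrm{dist}(Q,\mathcal P_k)\lesssim\mathrm{dist}(Q',\mathcal P_k)+\rho .$$

Iterate from $d=2k$ down to $d=1$, after which only a multiple of the identity remains. The total power of $|g|^{-1}$ is $\sum_{d=1}^{2k}(d+1)=k(2k+3)$. This proves (5). ∎

### 4.5 Relation between the commutator gap and Krylov complexity

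The gap (3) separates the local model from the non-local one. Take a ring with uniform fields. Let $h_j$ be the energy density of the local part of $H$, and set

$$Q=\sum_je^{2\pi ij/L}h_j .$$

This operator is orthogonal to $\mathcal P_2$, because it carries nonzero momentum. Its commutator with the local part of $H$ is a sum of energy currents with coefficients $O(1/L)$, so it has norm $O(\|Q\|/L)$. Its commutator with the non-local part has norm $O(|g|\,\|Q\|)$, as in Step 0. Together with Theorem 2, this gives, for large $L$,

$$c\,|g|^{14}\le\Delta_2\le c'\left(|g|+L^{-1}\right).\tag{16}$$

Thus $\liminf_{L\to\infty}\Delta_2$ vanishes exactly when $g=0$. The local chain has slow energy modes even at its chaotic parameter values. Any nonzero global coupling removes all arbitrarily slow few-body operators.

The uniformity in $\lambda$ carries the bound over to Krylov space.

**Corollary.** *Fix $g\ne0$, $k$ and $n$, and assume the bounds of Theorem 2. There are $c_1,c_2>0$, independent of $L$, such that for large $L$ every $k$-body $O$ with $\|O\|=1$ satisfies*

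$$b_n\ge c_1\,\mathrm{dist}(O,\mathcal P_{k+n}).$$

*If $O$ is orthogonal to $\mathcal P_k$, the infinite-time averages satisfy*

$$\overline{|\varphi_0|^2}\le1-c_2,\qquad \overline C\ge c_2 .$$

*Proof.* Let $O'$ be the component of $O$ orthogonal to $\mathcal P_{k+n}$, and let $p(x)=\prod_{j=1}^n(x-\lambda_j)$. Since $\mathcal L$ is self-adjoint and annihilates $\mathcal P_{k+n}$, we have $\|p(\mathcal L)O\|\ge\|p(\mathcal L)O'\|$.

Each partial product applied to $O'$ is $(k+n)$-body and orthogonal to $\mathcal P_{k+n}$. Applying Theorem 2 $n$ times and using (1) bounds $b_1\cdots b_n$ from below by a constant times $\|O'\|$. Step 0 bounds $b_1,\dots,b_{n-1}$ from above. This proves the first claim.

For the second claim, let $\nu$ be the spectral measure of $\mathcal L$ in the vector $O$. Its second and fourth moments are bounded, by Step 0. Suppose $\nu(\{\lambda\})=1-s\ge\frac12$, so that $\lambda$ is bounded too. Theorem 2 and the Cauchy–Schwarz inequality give

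$$c^2|g|^{2k(2k+3)}\le\int(x-\lambda)^2\,d\nu\le s^{1/2}\Big(\int(x-\lambda)^4\,d\nu\Big)^{1/2}.$$

Hence every atom of $\nu$ has mass at most $1-c_2$, for some $c_2>0$. It follows that $\overline{|\varphi_0|^2}=\sum_\lambda\nu(\{\lambda\})^2\le1-c_2$. Finally, (2) gives $C(t)\ge1-|\varphi_0(t)|^2$. ∎

At the integrable point $g=h^z=0$ both conclusions fail, since a free-fermion charge has $b_1=0$ and $C(t)\equiv0$.

## 5 Conclusions

The loss of few-body conservation laws in the non-local Ising model has no positive threshold in $g$. For every $g\ne0$, and with or without a longitudinal field, the only conserved $k$-body operators are polynomials in $H$. This holds for $k$ up to order $\sqrt L$. For all but finitely many couplings at each $L$, it holds for $k$ up to order $L$. At fixed $k$ the statement is stable in the thermodynamic limit, with a commutator gap that the local chain lacks. In particular, the value $|g|\approx0.25$ observed in [7] does not mark a change in the few-body conservation laws of long chains.

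These results concern conservation laws and operator spreading. They do not prove Wigner–Dyson statistics or a peak in the Krylov complexity, and their size conditions exclude $L=13$. They also do not exclude quasi-local charges with unbounded body number. We do not claim that the power of $|g|$ in (5) is optimal, and we do not know whether Theorem 1(b) has any nonzero exceptional couplings.

## References

1. J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).
2. O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).
3. D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, "A Universal Operator Growth Hypothesis," Phys. Rev. X **9**, 041017 (2019).
4. R. Belyansky, P. Bienias, Y. A. Kharkov, A. V. Gorshkov and B. Swingle, "Minimal Model for Fast Scrambling," Phys. Rev. Lett. **125**, 130601 (2020).
5. Z. Li, S. Choudhury and W. V. Liu, "Fast scrambling without appealing to holographic duality," arXiv:2004.11269.
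6. A. Bhattacharya, P. P. Nath and H. Sahu, "Krylov complexity for non-local spin chains," arXiv:2312.11677.
7. R. Pirmoradian, E. Sadoogh, M. Teymouri, N. Abolqasemi-Azad, M. R. Lahooti and Z. Mohammad-Ali, "Investigation of quantum chaos in local and non-local Ising models," arXiv:2512.21713.
8. J. Erdmenger, K.-B. Huh, H.-S. Jeong and J. F. Pedraza, "Unfolded Krylov complexity: universal chaotic dynamics without false positives," arXiv:2609.02228.
9. N. Shiraishi, "Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field," EPL **128**, 17002 (2019).
10. Y. Chiba, "Proof of absence of local conserved quantities in the mixed-field Ising chain," Phys. Rev. B **109**, 035123 (2024).
11. Y. Chiba, "Proof of absence of local conserved quantities in two- and higher-dimensional quantum Ising models," Phys. Rev. B **111**, 195130 (2025).
12. M. Sanatani, Y. Chiba and N. Shiraishi, arXiv:2411.02162 and arXiv:2411.02163.
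13. A. Hokkyo, "Rigorous Test for Quantum Integrability and Nonintegrability," arXiv:2501.18400.
14. W. De Roeck, A. Hannani and R. Mehta, "Typicality of non-integrability in spin systems," arXiv:2612.44921.
15. H. Kim, M. C. Bañuls, J. I. Cirac, M. B. Hastings and D. A. Huse, "Slowest local operators in quantum spin chains," Phys. Rev. E **92**, 012128 (2015).
16. T.-H. Yang, E. Jeon, S. Gopalakrishnan and D. A. Abanin, "Simple slow operators and quantum thermalization," arXiv:2604.13172.
17. H. Yoshida, "Necessary condition for the existence of algebraic first integrals," Celest. Mech. **31**, 363 (1983).
18. R. P. Stanley, "Weyl groups, the hard Lefschetz theorem, and the Sperner property," SIAM J. Algebraic Discrete Methods **1**, 168 (1980); R. A. Proctor, *ibid.* **3**, 275 (1982).
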